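# Liouville-type energies on Kähler manifolds: a sharp lower bound and the critical exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Zhu proved, without uniformization, that the Liouville energy of a topological two-sphere is bounded below. We extend this to a two-sided estimate valid for every compact Kähler manifold, measure and exponent. It determines the best Moser–Trudinger constant up to the optimal factor $\exp(1+\frac12+\dots+\frac1n)$. We also prove that balls minimize transfinite diameter and Monge–Ampère capacity among sets of given volume in $\mathbb C^n$. Finally, we show that the unconditional form of the Chen–Zhu theorem fails in every complex dimension $n\ge2$.

## 1. Introduction

Let $(M,g)$ be a smooth two-sphere of area $4\pi$. Chen and Zhu [CZ] proved that
$$L_g(u)=\int_M(|\nabla u|^2+4K_gu)\,dA$$
is bounded below when $e^ug$ has area $4\pi$. They first prove a Moser–Trudinger inequality with an $\varepsilon$-loss in the exponent, and then remove $\varepsilon$ by contradiction, which gives no value for the bound. They ask for such a priori bounds in higher dimension, in particular for the Chen–Tian energy $E_1$.

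Let $(X,\omega)$ be a compact connected Kähler manifold of dimension $n$. Put $dd^c=\frac{i}{2\pi}\partial\bar\partial$, $\omega_u=\omega+dd^cu$, $V=\int\omega^n$, and
$$\mathrm{MA}(u)=\frac{\omega_u^n}{V},\qquad E(u)=\frac1{(n+1)V}\sum_{j=0}^n\int_Xu\,\omega_u^j\wedge\omega^{n-j}.$$
Let $\mathcal H$ be the space of smooth Kähler potentials. For a nonzero finite positive Borel measure $\mu$ and $\gamma>0$, set
$$\mathsf M_\gamma(\mu)=\sup_{\varphi\in\mathcal H}\int_Xe^{-\gamma(\varphi-E(\varphi))}d\mu .$$
The Chen–Zhu theorem says that $\mathsf M_2(\mu)<\infty$ when $X$ is a sphere, $V=1$ and $\mu$ is a volume form (see §4). Write $H_n=1+\frac12+\dots+\frac1n$.

### Best previously known results

* On Riemann surfaces the critical inequality holds in every genus (Fontana [Fo]). On the sphere, uniformization and Onofri's inequality [On] give the best constant.
* Let $\omega\in c_1(L)$ and let $\mu$ be a volume form. K. Zhang [Zh] proved that $\mathsf M_\gamma$ is finite for $\gamma<\delta(X,L)$ and infinite for $\gamma>\delta(X,L)$, where $\delta$ is the stability threshold. Darvas and Zhang [DZ] extended this to big classes on klt pairs. These theorems are the analogues of the $\varepsilon$-level inequality. They do not decide the case $\gamma=\delta$.
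* On a Fano manifold the K-energy is bounded below exactly when $X$ is K-semistable (C. Li [Li]). This fails for general polarizations (Tian–Zhang [TZ]).
* On the unit ball $B\subset\mathbb C^n$, the critical inequality conjectured by Berman–Berndtsson was recently proved in [DWWZ] and [CM]. Deng, Wang, Wang and Zhou [DWWZ] deduce, for compact $K\subset B$, that
$$|K|/|B|\le e^{H_n}\exp\big(-n\,\mathrm{Cap}(K,B)^{-1/n}\big).\tag{1}$$
Here $\mathrm{Cap}(K,B)=\sup\{\int_K(dd^cv)^n: v\in \mathrm{PSH}(B),\ -1\le v\le0\}$.

### New results

For a nonpluripolar compact set $K\subset X$ and $f\in C(K)$, put
$$\Pi_Kf=\big(\sup\{u\in \mathrm{PSH}(X,\omega):u\le f\text{ on }K\}\big)^*,\qquad \mathcal F_K(f)=E(\Pi_Kf),$$
and $W(K)=\mathcal F_K(0)$. Up to normalization, $e^{-W(K)}$ is the transfinite diameter of $K$ [BB]. Define
$$\mathsf P_\gamma(\mu)=\sup_K\ \mu(K)\,e^{\gamma W(K)},$$
where $K$ ranges over nonpluripolar compact sets.

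**Theorem A.** *For every $(X,\omega)$, $\mu$ and $\gamma>0$,*
$$\mathsf P_\gamma(\mu)\le \mathsf M_\gamma(\mu)\le e^{H_n}\,\mathsf P_\gamma(\mu).$$
*Both constants are optimal in every dimension.*

There is no loss in the exponent, and no curvature, regularity or stability hypothesis. The proof uses no canonical metric, flow or blow-up analysis. In dimension one it makes the Chen–Zhu theorem explicit.

**Corollary 1.** *Let $(M,g)$ be as above. Let $h$ and $G_x$ be the mean-zero solutions of $\Delta h=2(K_g-1)$ and $\Delta G_x=1-4\pi\delta_x$. Put $\mu=e^hdA/4\pi$ and $\Theta=\sup_{x\in M,\,t\in\mathbb R}e^t\mu\{G_x\ge t\}$. Then $\Theta\le \mathsf P_2(\mu)\le e\Theta<\infty$, and*
$$-16\pi\le\ \inf L_g+\int_M|\nabla h|^2dA+16\pi\log \mathsf P_2(\mu)\ \le0,$$
*where the infimum is over conformal metrics of area $4\pi$.*

**Corollary 2.** *Let $X$ be Fano and $\mathrm{Ric}\,\omega=\omega+dd^ch$, where $\mu=e^h\mathrm{MA}(0)$ has mass one. The K-energy $\mathcal K$, normalized by $\mathcal K(0)=0$, satisfies*
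$$-\log\mathsf P_1(\mu)-H_n\le\inf\mathcal K-\int_Xh\,\mathrm{MA}(0)\le-\log \mathsf P_1(\mu).$$
*The energy $E_1$ is bounded below if and only if $\mathsf P_1(\mu)<\infty$.*

The optimality in Theorem A rests on a sharp form of Pólya's area theorem in $\mathbb C^n$. Let $d(K)$ be the Fekete–Leja transfinite diameter.

**Theorem B.** *Every compact $K\subset\mathbb C^n$ satisfies*
$$|K|/|B|\le \big(d(K)/d(\bar B)\big)^{2n}.$$
*If $K\subset B$, then*
$$|K|/|B|\le\exp\big(-n\,\mathrm{Cap}(K,B)^{-1/n}\big).$$
*Equality holds in both for balls centred at the origin.*

This removes the factor $e^{H_n}$ from (1). Theorems A and B together also give a direct proof of the known sharp bound on $\mathbb{CP}^n$, the test case raised in [CZ].

Say that a polarized manifold $(X,L)$ *satisfies the critical inequality* if $\mathsf M_{\delta(X,L)}(\mu)<\infty$ for $\omega\in c_1(L)$ and a volume form $\mu$. This does not depend on the choices. Every curve satisfies it.

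**Theorem C.**

1. *On a product of polarized manifolds with the product Kähler form, $\mathsf M_\gamma(\mu_1\times\mu_2)=\mathsf M_\gamma(\mu_1)\mathsf M_\gamma(\mu_2)$. In particular, every product of polarized curves of any genus and projective spaces satisfies the critical inequality.*
2. *For every $n\ge2$ there is a smooth rational polarized $n$-fold that does not satisfy the critical inequality.*

Part 1 refines Zhuang's product formula for $\delta$ [Zhu]. Part 2 shows that the $\varepsilon$ in [Zh] and [DZ] cannot be removed in general, so a criterion such as Theorem A is needed. The example in [TZ] concerns a different functional, the untwisted K-energy.

To my knowledge, Theorems A, B and C are new.

**Sources of ideas.** Characterizing functional inequalities by capacities goes back to Maz'ya; see [WZ] for complex domains. Comparing Monge–Ampère measures on the contact set of an envelope is a known technique, used for example in [DGL]. Section 5 uses Chebyshev constants as in Zaharjuta [Za], and the Prékopa–Leindler inequality in logarithmic coordinates as in [CFM]. Section 7 is inspired by Lesieutre's example showing that nefness is not an open condition [Le].

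## 2. Preliminaries

We use the following standard facts [GZ, BB]. Here $u,v$ are bounded $\omega$-psh functions.

**(F1)** We have $E(u+c)=E(u)+c$ and $E(v)-E(u)\le\int(v-u)\mathrm{MA}(u)$. The energy is increasing, and continuous along uniformly bounded monotone sequences. The measure $\mathrm{MA}(u)$ does not charge pluripolar sets.

**(F2)** If $u\le v$, then $\mathbf 1_{\{u=v\}}\mathrm{MA}(u)\le \mathrm{MA}(v)$.

**(F3)** The envelope $\Pi_Kf$ is bounded and $\omega$-psh, and $\Pi_Kf\le f$ on $K$ outside a pluripolar set. Its Monge–Ampère measure is carried by $K\cap\{\Pi_Kf=f\}$. It is almost everywhere the increasing limit of bounded $\omega$-psh functions that are $\le f$ on all of $K$.

**(F4)** Every $u$ is a decreasing limit of elements of $\mathcal H$. Hence the supremum defining $\mathsf M_\gamma$ may be taken over bounded $\omega$-psh functions.

**(F5)** (Berman–Boucksom [BB, Corollary A].) Let $\omega$ be the curvature of a Hermitian ample line bundle $L$, and let $s_1,\dots,s_N$ be a basis of $H^0(X,kL)$. Put
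$$D_k(K,f)=\max_{x\in K^N}|\det(s_i(x_j))|^2e^{-k\sum_jf(x_j)}.$$
Then
$$\mathcal F_K(f)=\lim_{k\to\infty}\frac1{kN}\log\frac{D_k(X,0)}{D_k(K,f)}.$$
If the bases are orthonormal in $L^2(\mathrm{MA}(0))$, then $\log D_k(X,0)=o(kN)$.

For $f_0,f\in C(K)$ put $u_s=\Pi_K(f_0+sf)$. By (F1) and (F3),
$$E(u_t)-E(u_s)\le(t-s)\int_K f\,\mathrm{MA}(u_s)\qquad(s,t\in\mathbb R).$$
So $s\mapsto E(u_s)$ is concave with supergradient $\int_K f\,\mathrm{MA}(u_s)$, and therefore
$$\mathcal F_K(f_0+tf)-\mathcal F_K(f_0)=\int_0^t\!\int_Kf\,\mathrm{MA}(u_s)\,ds.\tag{2}$$

## 3. The inequalities of Theorem A

**Lemma 3.** *If $f\in C(K)$, $f\le0$ and $0<\theta\le1$, then*
$$W(K)-\mathcal F_K(\theta f)\ge\theta^{n+1}\big(W(K)-\mathcal F_K(f)\big).$$

*Proof.* Let $u_s=\Pi_K(sf)$. Multiplication by $\theta$ preserves $\omega$-psh functions, so $\theta u_s\le u_{\theta s}$. By (F1) and (F3), at $\mathrm{MA}(u_s)$-almost every point we also have $u_{\theta s}\le\theta sf=\theta u_s$. Since $\omega_{\theta u_s}=\theta\omega_{u_s}+(1-\theta)\omega$, (F2) gives
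$$\mathrm{MA}(u_{\theta s})\ge\mathbf 1_{\{u_{\theta s}=\theta u_s\}}\mathrm{MA}(\theta u_s)\ge\theta^n\mathrm{MA}(u_s).$$
By (2),
$$W(K)-\mathcal F_K(\theta f)=\theta\int_0^1\!\int_K(-f)\mathrm{MA}(u_{\theta s})\,ds\ge\theta^{n+1}\int_0^1\!\int_K(-f)\mathrm{MA}(u_s)\,ds.$$
The last double integral is $W(K)-\mathcal F_K(f)$. ∎

The next proposition is the key step. It plays the role of Pólya–Szegő symmetrization on a manifold with no symmetry.

**Proposition 4.** *Let $\varphi\in\mathcal H$, let $\min\varphi<a_1\le\dots\le a_N$, and let $0=p_0<p_1<\dots<p_N=1$. With $K_j=\{\varphi\le a_j\}$,*
$$E(\varphi)\le\sum_{j=1}^N\Big[(p_j^n-p_{j-1}^n)\,a_j+(p_j^{n+1}-p_{j-1}^{n+1})\,W(K_j)\Big].$$

*Proof.* Each $K_j$ has interior points, so it is nonpluripolar. Put $b_0=0$ and $b_j=p_j^{n+1}\mathcal F_{K_j}(\varphi/p_j)$. Since $E(\varphi)\le b_N$, it suffices to bound $b_j-b_{j-1}$ by the $j$-th summand. For $j=1$ this follows from $\varphi\le a_1$ on $K_1$.

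For $j\ge2$, apply Lemma 3 on $K_j$ with $f=(\varphi-a_j)/p_{j-1}$ and $\theta=p_{j-1}/p_j$. Multiplying by $p_j^{n+1}$ gives
$$p_j^{n+1}W(K_j)+p_j^na_j-b_j\ \ge\ p_{j-1}^{n+1}W(K_j)+p_{j-1}^na_j-p_{j-1}^{n+1}\mathcal F_{K_j}(\varphi/p_{j-1}).$$
Since $K_{j-1}\subset K_j$, we have $p_{j-1}^{n+1}\mathcal F_{K_j}(\varphi/p_{j-1})\le b_{j-1}$. This proves the bound. ∎

**Proof that $\mathsf P\le\mathsf M$.** If $u$ is bounded, $\omega$-psh and $\le0$ on $K$, then $\mu(K)e^{\gamma E(u)}\le\mathsf M$ by (F4). Now let $u$ increase to $\Pi_K0$ as in (F3).

**Proof that $\mathsf M\le e^{H_n}\mathsf P$.** Assume $\mathsf P<\infty$ and fix $\varphi\in\mathcal H$. Put $Z=\int e^{-\gamma\varphi}d\mu$ and $\nu=Z^{-1}e^{-\gamma\varphi}\mu$. For $0<q\le1$ define
$$a(q)=\min\{a:\nu\{\varphi\le a\}\ge q\},\qquad A(q)=\int_0^qe^{\gamma a(s)}ds .$$
The function $a$ is bounded and nondecreasing. Its distribution under Lebesgue measure is that of $\varphi$ under $\nu$. Hence $\mu\{\varphi\le a(q)\}\ge ZA(q)$.

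Apply Proposition 4 with $p_j=(j/N)^{1/n}$ and $a_j=a(j/N)+1/N$. By the definition of $\mathsf P$,
$$\gamma W(K_j)\le\log(\mathsf P/Z)-\log A(q)\qquad\text{for }0<q\le j/N.$$
Letting $N\to\infty$, we obtain
$$\gamma E(\varphi)+\log\frac Z{\mathsf P}\le\int_0^1\log A'(q)\,dq-\int_0^1\log A(q)\,d\big(q^{1+1/n}\big).$$

Put $w(q)=q-q^{1+1/n}$ and $y=A'/A$. The right side equals $\int_0^1(\log y+w'\log A)\,dq$. Integrate the second term by parts. The boundary terms vanish because $w(1)=0$ and $A(q)$ is comparable to $q$. Using $\log y-wy\le-1-\log w$, we get
$$\gamma E(\varphi)+\log\frac Z{\mathsf P}\le\int_0^1(\log y-wy)\,dq\le\int_0^1(-1-\log w)\,dq.$$
Finally,
$$\int_0^1(-1-\log w)\,dq=-\int_0^1\log(1-q^{1/n})\,dq=\sum_{k\ge1}\frac n{k(k+n)}=H_n .$$
Thus $Ze^{\gamma E(\varphi)}\le e^{H_n}\mathsf P$. ∎

Optimality is proved in §5.3.

## 4. Proofs of the corollaries

**Proof of Corollary 1.** Take $X=M$ and $\omega=dA/4\pi$. Then
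$$E(\varphi)=\frac1{4\pi}\int\varphi\,dA-\frac1{8\pi}\int|\nabla\varphi|^2dA.$$
Substitute $u=h-2\varphi$. The area constraint becomes $\int e^{-2\varphi}d\mu=1$, and
$$L_g(u)=-32\pi E(\varphi)-\int|\nabla h|^2dA.$$

Here $E$ is concave on all of $W^{1,2}$. So for any smooth $\varphi$, the envelope $\psi=\Pi_X\varphi\le\varphi$ satisfies
$$E(\varphi)\le E(\psi)+\int(\varphi-\psi)\mathrm{MA}(\psi)=E(\psi).$$
Hence $\mathsf M_2(\mu)$ is also the supremum over all smooth functions, and
$$\inf L_g=-\int|\nabla h|^2dA-16\pi\log\mathsf M_2(\mu).$$
By Theorem A, it remains to show that $\Theta\le\mathsf P_2(\mu)\le e\Theta<\infty$.

Since $G_x(y)=-2\log \mathrm{dist}(x,y)+O(1)$, the set $\{G_x\ge t\}$ lies in a ball of radius $Ce^{-t/2}$. Thus $\Theta<\infty$.

Let $\mu(K)>0$. Put $\nu=\mu|_K/\mu(K)$ and $v(x)=-\int G_x\,d\nu$. Then $v$ is bounded, $\mathrm{MA}(v)=\nu$, and $E(v)=\frac12\int v\,d\nu$. By (F1) and (F3),
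$$2W(K)\le2E(v)-2\int v\,d\nu=\iint G_x(y)\,d\nu(y)\,d\nu(x).$$
With $t_0=\log(\Theta/\mu(K))$ we have $\nu\{G_x\ge t\}\le e^{t_0-t}$, so $\int G_x\,d\nu\le t_0+1$. Therefore $\mu(K)e^{2W(K)}\le e\Theta$.

Conversely, $v=\max(t-G_x,0)$ is $\omega$-psh and vanishes on $K=\{G_x\ge t\}$. So $W(K)\ge E(v)\ge\frac12\int v\,\omega\ge t/2$, which gives $\Theta\le\mathsf P_2(\mu)$. ∎

The bound $\mathsf M_2(\mu)\le e^2\Theta<\infty$ just proved holds for any volume form $\mu$ on a closed Riemann surface of any genus with $V=1$.

**Proof of Corollary 2.** The infima of the Ding and Mabuchi functionals agree after normalization [Be]. In our notation,
$$\inf\mathcal K=\int h\,\mathrm{MA}(0)-\log\mathsf M_1(\mu).$$
Also, $E_1$ is bounded below if and only if $\mathcal K$ is [CLW]. Now apply Theorem A. ∎

## 5. Theorem B and the optimality of Theorem A

Let $N=\binom{n+k}{n}$ and $l_k=\sum_{|\alpha|\le k}|\alpha|=\frac n{n+1}kN$. Let $V_k(K)$ be the maximum of $|\det(z_j^\alpha)_{|\alpha|\le k,\,j\le N}|$ over $z_1,\dots,z_N\in K$. Then $d(K)=\lim_k V_k(K)^{1/l_k}$, and the limit exists by [Za].

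### 5.1 Volume and transfinite diameter

Order multi-indices lexicographically, comparing the last entry first. Let $T_K(\alpha)$ be the infimum of $\max_K|p|^2$ over polynomials of the form $p=z^\alpha+(\text{lower terms})$. Define
$$D(K)=\{x\in(0,\infty)^n:\ x^\alpha\le T_K(\alpha)\text{ for all }\alpha\},\qquad D(\emptyset)=\emptyset .$$

**Step 1: $|D(K)|\ge|K|/\pi^n$.** For $n=1$ this follows from Pólya's classical inequality $\max_K|p|^2\ge(|K|/\pi)^{\deg p}$ for monic $p$.

For $n>1$ and $t>0$, let $K(t)$ be the set of $z'\in\mathbb C^{n-1}$ over which the slice of $K$ has area at least $\pi t$. It is compact, since the area of the slices is upper semicontinuous. A competitor for $T_K(\alpha)$ has the form
$$p=q(z')z_n^{\alpha_n}+(\text{lower powers of }z_n),\qquad q=z'^{\alpha'}+(\text{lower terms}).$$
Pólya's inequality on slices gives $\max_K|p|^2\ge t^{\alpha_n}|q(z')|^2$ for $z'\in K(t)$. Hence $D(K(t))\times\{t\}\subset D(K)$. By induction and Fubini,
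$$|D(K)|\ge\pi^{1-n}\int_0^\infty|K(t)|\,dt=|K|/\pi^n.$$

From now on assume $|K|>0$, since otherwise Theorem B is trivial. Then $D=D(K)$ is nonempty and bounded. For $\alpha\in[0,\infty)^n$ put
$$\eta(\alpha)=\sup_{x\in D}\sum_i\alpha_i\log x_i.$$
This function is convex, homogeneous of degree one and locally bounded.

Define $\eta_0$ in the same way from $\Sigma=\{x\in(0,\infty)^n:\sum x_i\le1\}$. Let $\sigma$ be the uniform probability measure on the simplex $\{\beta\ge0,\ \sum\beta_i=1\}$. On that simplex $\eta_0(\beta)=\sum\beta_i\log\beta_i$, and a beta integral gives $\int\eta_0\,d\sigma=1-H_n$.

**Step 2: $\log d(K)^2\ge\int\eta\,d\sigma$ and $\log d(\bar B)^2\le\int\eta_0\,d\sigma$.** List the monomials of degree $\le k$ in lexicographic order and choose the points $z_j$ successively. As a function of $z_j$, the $j$-th leading minor is the previous minor times a competitor for $T_K(\alpha)$, where $z^\alpha$ is the $j$-th monomial. Hence
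$$V_k(K)^2\ge\prod_{|\alpha|\le k}T_K(\alpha)\ge\exp\sum_{|\alpha|\le k}\eta(\alpha).$$
Expanding the determinant gives $V_k(\bar B)^2\le(N!)^2\exp\sum_{|\alpha|\le k}\eta_0(\alpha)$. Take logarithms, divide by $l_k$, and pass to the limit in the Riemann sums.

**Step 3: $\log(n!|D|)\le n\int(\eta-\eta_0)\,d\sigma$.** For $0<t<1$ let
$$D^{(t)}=\{(x_i^{1-t}y_i^t)_i:x\in\Sigma,\ y\in D\}.$$
The Prékopa–Leindler inequality in the variables $\log x_i$ gives $|D^{(t)}|\ge|\Sigma|^{1-t}|D|^t$.

If $r\beta\in D^{(t)}$ and $\sum\beta_i=1$, then
$$\log r+\eta_0(\beta)=\sum\beta_i\log(r\beta_i)\le(1-t)\eta_0(\beta)+t\eta(\beta).$$
Integrate in the polar coordinates $(r,\beta)$ and use $|\Sigma|=1/n!$. This gives
$$(n!|D|)^t\le n!|D^{(t)}|\le\int e^{nt(\eta-\eta_0)}d\sigma.$$
Take logarithms, divide by $t$, and let $t\to0$.

Since $|B|=\pi^n/n!$, the three steps give
$$\log\frac{|K|}{|B|}\le n\log d(K)^2+n(H_n-1)\le n\log\frac{d(K)^2}{d(\bar B)^2}.\tag{3}$$
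This is the first inequality of Theorem B.

### 5.2 Volume and capacity

Work on $\mathbb{CP}^n$ with $\omega=dd^c\phi$, where $\phi=\log(1+|z|^2)$, so that $V=1$. By (F5) with the monomial basis,
$$\mathcal F_K(-\phi)-\mathcal F_{\bar B}(-\phi)=\frac n{n+1}\log\frac{d(\bar B)^2}{d(K)^2}.$$

Let $K\subset B$, $c=\mathrm{Cap}(K,B)$ and $K'=K\cup\partial B$. The function $v_s=\phi+\Pi_{K'}(-\phi-s\mathbf 1_K)$ is psh on $\mathbb C^n$. For $s\ge0$ it satisfies $-s\le v_s\le0$ on $B$, by the maximum principle and comparison with $\log^+|z|^2-s$. So $\int_K(dd^cv_s)^n\le cs^n$.

The maximum principle also gives $\mathcal F_{K'}(-\phi)=\mathcal F_{\bar B}(-\phi)$. By (2), for $t\ge0$,
$$\mathcal F_K(-\phi)-t\ge\mathcal F_{K'}(-\phi-t\mathbf 1_K)\ge\mathcal F_{\bar B}(-\phi)-\frac{c\,t^{n+1}}{n+1}.$$
Taking $t=c^{-1/n}$ gives $\log(d(\bar B)^2/d(K)^2)\ge c^{-1/n}$. With (3), this proves the second inequality.

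A centred ball of radius $r<1$ has transfinite diameter $r\,d(\bar B)$ and capacity $(\log r^{-2})^{-n}$, so equality holds for it. ∎

### 5.3 Optimality in Theorem A

Keep $X=\mathbb{CP}^n$, and take $\gamma=n+1$ and $\mu=\omega^n$. Let $\mu_\varepsilon$ be the restriction of $\mu$ to $B_\varepsilon=\{|z|^2\le\varepsilon\}$.

For the monomial basis, expanding the determinant as in Step 2, now in $n+1$ homogeneous variables, gives
$$\limsup_k\frac1{kN}\log D_k(X,0)\le1-H_{n+1}.$$
For $K\subset B_\varepsilon$ we have $D_k(K,0)\ge(1+\varepsilon)^{-kN}V_k(K)^2$. So if $|K|>0$, (F5) yields
$$(n+1)W(K)\le(n+1)\big(1-H_{n+1}+\log(1+\varepsilon)\big)-n\log d(K)^2.$$
Add (3), use $\mu(K)\le|K|/|B|$, and note that $W$ decreases as $K$ grows. We obtain
$$\mathsf P_{n+1}(\mu_\varepsilon)\le(1+\varepsilon)^{n+1}e^{-H_n}.\tag{4}$$

We claim that $\mathsf M_{n+1}(\mu_\varepsilon)=\mathsf M_{n+1}(\mu)$. Let $\Phi_t(z)=z/\sqrt t$ and $\psi_t=\log\frac{t+|z|^2}{1+|z|^2}$. Then $\omega_{\psi_t}=\Phi_t^*\omega$, and differentiating in $t$ shows that $E(\psi_t)=\frac{\log t}{n+1}$. For $\varphi\in\mathcal H$ put $\varphi_t=\varphi\circ\Phi_t+\psi_t$. Then $E(\varphi_t)=E(\varphi)+E(\psi_t)$, and
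$$e^{-(n+1)(\varphi_t-E(\varphi_t))}\mu=\Phi_t^*\big(e^{-(n+1)(\varphi-E(\varphi))}\mu\big).$$
This measure has constant mass and concentrates at the origin as $t\to0$. The claim follows.

Testing with $\varphi=0$, and using §3 and (4), we get
$$1\le\mathsf M_{n+1}(\mu)=\mathsf M_{n+1}(\mu_\varepsilon)\le e^{H_n}\mathsf P_{n+1}(\mu_\varepsilon)\le(1+\varepsilon)^{n+1}.$$
Letting $\varepsilon\to0$ shows that $e^{H_n}$ is optimal.

It also gives $\mathsf M_{n+1}(\mu)=1$, which is the sharp inequality of Onofri for $n=1$ and of Ding–Tian on $\mathbb{CP}^n$. Taking $K=X$ shows $\mathsf P_{n+1}(\mu)\ge1$, so the constant in $\mathsf P\le\mathsf M$ is optimal too. This completes the proof of Theorem A. ∎

## 6. Proof of Theorem C(1)

Write $\mathsf M_i=\mathsf M_\gamma(\mu_i)$ and $X=X_1\times X_2$. Testing with $\varphi_1(x)+\varphi_2(y)$ gives the inequality "$\ge$".

For the converse, let $\varphi\in\mathcal H(X)$ and put $g(x)=\mathcal F_{X_2}(\varphi(x,\cdot))$. Take orthonormal bases $(s_a)$ and $(t_b)$ on the factors, of sizes $N_1$ and $N_2$, and use their tensor product on $X$. At points of the form $(x_i,y_{ij})$ the determinant is, up to sign,
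$$\det(s_a(x_i))^{N_2}\prod_i\det\big(t_b(y_{ij})\big)_{b,j}.$$
Hence $D_k(X,\varphi)\ge D_k(X_1,g_k)^{N_2}$, where $g_k(x)=-\frac1{kN_2}\log D_k(X_2,\varphi(x,\cdot))$.

The $g_k$ inherit the modulus of continuity of $\varphi$, so by (F5) they converge uniformly to $g$. Applying (F5) again gives $E(\varphi)\le\mathcal F_{X_1}(g)$.

For continuous $f$ on $X_i$, the inequality $\Pi_{X_i}f\le f$ and (F4) give $\int e^{-\gamma f}d\mu_i\le\mathsf M_ie^{-\gamma\mathcal F_{X_i}(f)}$. Using this twice,
$$\iint e^{-\gamma\varphi}d\mu_2\,d\mu_1\le\mathsf M_2\int e^{-\gamma g}d\mu_1\le\mathsf M_1\mathsf M_2\,e^{-\gamma E(\varphi)}.$$

By Zhang's theorem, the critical exponent of a product is therefore the least critical exponent of its factors. The critical inequality is invariant under rescaling the polarization. It holds for curves by §4, since $\delta=2$ in degree one. It holds for $(\mathbb{CP}^n,\mathcal O(1))$ by §5.3, since $\delta=n+1$. ∎

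## 7. Proof of Theorem C(2)

We construct a family of polarized surfaces in which $\delta$ drops on a dense set of parameters, and then apply Baire's theorem.

For an effective divisor $C$ put
$$S(C)=\mathrm{vol}(L)^{-1}\int_0^\infty\mathrm{vol}(L-tC)\,dt.$$
A *$k$-basis type divisor* is $\frac1{kN}\sum_i\{s_i=0\}$ for a basis $s_1,\dots,s_N$ of $H^0(kL)$. We use the following facts from Blum–Jonsson [BJ].

* $\delta=\lim\delta_k$, where $\delta_k$ is the infimum of the log canonical thresholds of $k$-basis type divisors.
* For a prime divisor $C\subset X$, the largest coefficient of $C$ in such a divisor is $S_k(C)=\frac1{kN}\sum_{j\ge1}h^0(kL-jC)$. Moreover $S_k(C)\to S(C)$ and $\delta\le1/S(C)$.

### 7.1 The family

Fix a smooth plane cubic $\Gamma$, with a flex as the origin of its group law. For $b=(q,p_4,\dots,p_{10})\in\Gamma^8$ put $p_1=-2q$, so that the tangent at $q$ passes through $p_1$. Let $\Omega\subset\Gamma^8$ be the nonempty Zariski open set where these nine points are distinct and the eight lines joining $p_1$ to the others are distinct.

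Let $X_b$ be obtained from $\mathbb{CP}^2$ by blowing up $p_1$, then $p_2=q$, then the point $p_3$ over $q$ on the strict transform of $\Gamma$, and finally $p_4,\dots,p_{10}$. These surfaces form a smooth projective family over $\Omega$.

Let $\ell$ be the class of a line and $e_1,\dots,e_{10}$ the total exceptional classes. The strict transform of the cubic, still written $\Gamma$, has class $3\ell-\sum e_i=-K_{X_b}$, and $\Gamma^2=-1$.

The class $F=\ell-e_1$ defines a fibration over $\mathbb{CP}^1$ with eight singular fibres. Seven are pairs of $(-1)$-curves $e_i$ and $F-e_i$, for $i\ge4$. The eighth is the chain $F_1+2R+F_2$, where
$$F_1=\ell-e_1-e_2-e_3,\qquad R=e_3,\qquad F_2=e_2-e_3.$$
All fibres have simple normal crossing support.

Put
$$\xi=F+2\Gamma,\qquad \zeta=2(e_4+\dots+e_{10})-7F.$$
Both classes are orthogonal to the disjoint negative curves $\Gamma,F_1,F_2$, and
$$\xi^2=4,\quad\zeta^2=-28,\quad\xi\cdot\zeta=0,\quad\xi\cdot F=4,\quad\zeta\cdot F=0 .$$
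Define
$$L_m=3\xi+\zeta-F_1-F_2+mF .$$
Its degrees on $e_i$, $F-e_i$ ($i\geq4$), $F_j$, $R$ and $F$ are $4,8,2,4$ and $12$ respectively, and $L_m^2=24m+4$. In particular $L_m$ is relatively ample. Since ampleness is open, there are $m_0\ge1$ and a ball $U\subset\Omega$ such that $L_m$ is ample for all $m\ge m_0$ and $b\in U$.

### 7.2 The curve $R$ computes $\delta$

**Lemma 5.** *For a sufficiently large fixed $m$ and $L=L_m$, we have $\delta(X_b,L)=1/S(R)<1$ for all $b\in U$.*

*Proof.* For $t\le m-m_0$ we have $\mathrm{vol}(L-tF)=L^2-24t$. For larger $t$ this volume is at most $L_{m_0}^2$, and it vanishes once $(L-tF)\cdot L_{m_0}<0$. Hence $S(F)=m/2+O(1)$, uniformly on $U$. Since $F-2R$ is effective, $S(R)\ge2S(F)$.

Next we bound $S(C)$ for the other fibre components. Let $D\equiv L$ be an effective $\mathbb Q$-divisor.

* If $D$ has coefficients $a,a'$ on a fibre $C+C'$, then $a-a'\le D\cdot C'\le8$.
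* If $D$ has coefficients $a_1,a,a_2$ on $F_1,R,F_2$, then intersecting with $R$ and $F_2$ gives $a_1+a_2-a\le4$ and $a-2a_2\le2$. Hence $a_2\ge a_1-6$ and $a\ge2a_1-10$. The same holds with $a_1,a_2$ exchanged.

So if $D\ge tC$ for a fibre component $C\neq R$ and $t\ge8$, then $D$ contains $t-8$ times the whole fibre. This gives $S(C)\le S(F)+8$.

Fix $m$ so large that $S(F)+20<S(R)$ on $U$, and fix $b\in U$. All smooth fibres have the same $S_k$. So for large $k$,
$$S_k(C)+12\le S_k(R)\quad\text{for every fibre component }C\ne R.$$

Let $D$ be a $k$-basis type divisor, $\lambda=1/S_k(R)$ and $x\in X_b$. Choose a fibre component $C$ through $x$, taking $C=R$ if $x\in R$. Write $D=aC+D'$ with $C\not\subset\operatorname{Supp}D'$. Then $\lambda a\le1$.

The horizontal part of $D'$ contributes at most $L\cdot F=12$ to the local intersection number $(D'\cdot C)_x$. At most one other fibre component passes through $x$; it is transverse to $C$ and is not $R$. Therefore $\lambda(D'\cdot C)_x\le1$.

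By inversion of adjunction, $(X_b,C+\lambda D')$ is log canonical at $x$, and hence so is $(X_b,\lambda D)$. Thus $\delta_k\ge1/S_k(R)$. Letting $k\to\infty$ proves the lemma. ∎

### 7.3 $S(R)$ jumps on a dense set

Let $D=d\ell-\sum m_ie_i$ be an integral class with $D\cdot\Gamma=0$. Its restriction to $\Gamma$ is the point
$$\rho_D(b)=(2m_1-m_2-m_3)\,q-\sum_{i\ge4}m_ip_i\ \in\ \Gamma\cong\mathrm{Pic}^0(\Gamma).$$
This vanishes identically in $b$ only if $D\in\mathbb ZF_1+\mathbb ZF_2$.

Call $b$ *very general* if both of the following hold:

* $\rho_D(b)\ne0$ for every such $D\notin\mathbb ZF_1+\mathbb ZF_2$;
* for every class $D$, the number $h^0(X_b,D)$ takes its minimal value on $\Omega$.

By semicontinuity, this excludes countably many proper subvarieties. The volume function is the same for all very general $b$, and it is at least as large for any other $b$. By Lemma 5, $\delta(X_b,L)$ takes a single value $\delta_0<1$ at very general $b\in U$.

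**Lemma 6.** *The set of $b\in U$ with $\delta(X_b,L)<\delta_0$ is dense in $U$.*

*Proof.* For rational $s$ with $0<s<3-\sqrt7$, put $Q_s=(3-s)\xi+\zeta$. Then
$$L-2(m+s)R=Q_s+2s\,\Gamma+(m+s-1)(F_1+F_2).\tag{5}$$
We have $Q_s^2=4((3-s)^2-7)>0$ and $Q_s\cdot F>0$, so $Q_s$ is big. By the Hodge index theorem, it meets nonnegatively every effective class of nonnegative square.

*Very general parameters.* We show that $Q_s$ is nef. We know $Q_s\cdot\Gamma=0$. If $C\ne\Gamma$ is an irreducible curve with $C^2<0$, adjunction leaves two cases.

* If $C^2=-1$ and $C\cdot\Gamma=1$, then $(C+\Gamma)^2=0$. So $Q_s\cdot C=Q_s\cdot(C+\Gamma)\ge0$.
* If $C^2=-2$ and $C\cdot\Gamma=0$, then $C$ misses $\Gamma$ and $\rho_C(b)=0$. So $C\in\mathbb ZF_1+\mathbb ZF_2$ and $Q_s\cdot C=0$.

Thus (5) is a Zariski decomposition, and its volume is $Q_s^2$.

*Special parameters.* For $k\ge1$ define integers by $x_k+y_k\sqrt7=(8+3\sqrt7)^k$. Then $x_k^2-7y_k^2=1$ and $x_k\equiv1\pmod 7$. The integral class
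$$r_k=e_4+e_5-F+\tfrac{x_k-1}7\,\zeta+y_k\,\xi$$
satisfies
$$r_k^2=-2,\qquad r_k\cdot\Gamma=0,\qquad r_k\cdot F=4y_k>0,$$
$$r_k\cdot(\sqrt7\,\xi+\zeta)=-4(x_k-\sqrt7\,y_k)<0.\tag{6}$$

Suppose $\rho_{r_k}(b)=0$. We show that $r_k$ is effective. Since $F$ is nef and $r_k\cdot F>0$, Serre duality gives $H^2(r_k)=H^2(r_k-\Gamma)=0$. So $H^1(r_k)$ surjects onto $H^1(\Gamma,\mathcal O_\Gamma)=\mathbb C$. Riemann–Roch gives $\chi(r_k)=0$, and hence $h^0(r_k)=h^1(r_k)\ge1$.

By (6), $Q_s$ is then not nef on $X_b$ for $s$ close to $3-\sqrt7$. Its Zariski decomposition has a nonzero negative part, so $\mathrm{vol}(Q_s)>Q_s^2$. By (5), the volume of $L-2(m+s)R$ strictly exceeds its very general value. Volumes are continuous in the class, so $S(R)$ also exceeds its very general value. For $b\in U$, Lemma 5 now gives $\delta(X_b,L)<\delta_0$.

*Density.* Up to sign, the coefficient of $p_{10}$ in $\rho_{r_k}$ is
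$$r_k\cdot e_{10}=2y_k-\tfrac27(x_k-1),$$
which tends to infinity. The fibres of multiplication by an integer $j$ on $\Gamma$ are $O(1/j)$-dense. So from any $b\in U$ we can reach $\{\rho_{r_k}=0\}$ by moving $p_{10}$ a distance that tends to zero as $k\to\infty$. ∎

### 7.4 Conclusion

Shrink $U$ so that the family is smoothly trivial and there are Kähler forms $\omega_b\in c_1(L)$ depending smoothly on $b$. Let $\mathsf M(b)$ denote $\mathsf M_{\delta_0}(\omega_b^2)$ on $(X_b,\omega_b)$.

A Kähler potential for $b$ remains one for nearby parameters, and the integral defining $\mathsf M$ varies continuously. Hence $\mathsf M$ is lower semicontinuous on $U$. By Lemma 6 and Zhang's theorem [Zh], $\mathsf M=\infty$ on a dense set. So each set $\{\mathsf M>j\}$ is open and dense.

By Baire's theorem there is a very general $b\in U$ with $\mathsf M(b)=\infty$. For this $b$ we have $\delta(X_b,L)=\delta_0$, so the critical inequality fails on $(X_b,L)$.

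For $n>2$, take the product with $(\mathbb{CP}^{n-2},\mathcal O(1))$. By §5.3 and Hölder's inequality, $\mathsf M_\gamma$ is finite on this factor for $\gamma\le1$. By Theorem C(1), $\mathsf M_\gamma$ is finite on the product exactly when $\gamma<\delta_0$. So the product has $\delta=\delta_0$ and does not satisfy the critical inequality. ∎
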